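# Uniform large deviations for analytic quasi-periodic cocycles by a maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duarte and Klein proved a large deviation estimate for analytic, possibly identically singular, cocycles over a Diophantine translation of $\mathbb T^d$. Their estimate is uniform near any cocycle whose top Lyapunov exponent is simple. We give a short, self-contained proof that needs only a finite top exponent. A vanishing determinant shows that the logarithm of the sup norm of the $n$-th iterate is approximately convex in $n$. A maximum principle turns this into a uniform rate of convergence, and Cartan's estimate finishes the proof. There is no rank reduction, avalanche principle, or induction on scales.

## 1. Introduction

Fix $m,d\ge1$, $r,t>0$, and a frequency $\omega\in\mathbb R^d$ with
$$\operatorname{dist}(q\cdot\omega,\mathbb Z)\ge t|q|^{-d-1}\qquad(q\in\mathbb Z^d\setminus\{0\}).\tag{1}$$
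Put $\gamma=1/(2d+1)$. Vectors carry the Euclidean norm and matrices the operator norm. In Sections 1–4, $C$ denotes constants depending only on $m,d,r,t$.

A *cocycle* is a bounded holomorphic $\mathbb Z^d$-periodic map $B$ from $\Omega=\{z\in\mathbb C^d:|\operatorname{Im}z|<r\}$ to $\operatorname{Mat}_m(\mathbb C)$. Its norm is $\|B\|_r=\sup_\Omega\|B\|$. No invertibility is assumed. Write $B_0=I$ and
$$B_n(x)=B(x+(n-1)\omega)\cdots B(x),\qquad u_n^B=\frac1n\log\|B_n\|,\qquad L^{(n)}(B)=\int_{\mathbb T^d}u_n^B .$$
The Lyapunov exponents are $L_1\ge\dots\ge L_m\ge-\infty$, where $L_1=\lim L^{(n)}$.

**Theorem 1.** *Let $A$ be a cocycle with $L_1(A)>-\infty$. Let $\alpha,\beta>0$ satisfy $\alpha+\beta<\gamma$, for example $\alpha=\beta=1/(4d+3)$. There are $\delta>0$ and $n_1$ such that, if $\|B-A\|_r\le\delta$ and $n\ge n_1$, then*
$$\big|\{x\in\mathbb T^d:\ |u_n^B(x)-L^{(n)}(B)|>n^{-\alpha}\}\big|<e^{-n^\beta}.$$
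*Moreover, $\|u_n^B\|_{L^2(\mathbb T^d)}$ is bounded uniformly over these $B$ and all $n\ge1$.*

This contains the main theorem of Duarte and Klein [DK1, Theorems 1.1 and 4.1], whose hypothesis $L_1(A)>L_2(A)$ implies $L_1(A)>-\infty$. They work on a polyannulus. The substitution $w_j=e^{2\pi iz_j}$ maps their space into ours, for a smaller $r$, without increasing norms. As in their proof, the translation is fixed and $\delta$ may depend on it. Taking the best $t$ in (1), our $\delta$ is determined by the cocycle $A$ over that translation.

We deduce Theorem 1 from a more precise statement. For $B\not\equiv0$ let
$$S(B)=1+\log\|B\|_r-L_1(B)\in[1,\infty].$$

**Theorem 2.** *There is $C=C(m,d,r,t)$ with the following properties.*

*(a) If $S(B)<\infty$, then for all $n\ge1$,*
$$\int_{\mathbb T^d}\exp\Big(\frac{n^\gamma\,|u_n^B(x)-L_1(B)|}{C\,S(B)}\Big)\,dx\le C.$$

*(b) If $S(A)<\infty$ and $\|B-A\|_r\le e^{-CS(A)}\|A\|_r$, then $S(B)\le5S(A)$.*

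### Previous work

Estimates of this kind were introduced for Schrödinger cocycles by Bourgain and Goldstein [BG] and by Goldstein and Schlag [GS]. Duarte and Klein [DK2, Chapter 6] proved them, locally uniformly, when $\det A\not\equiv0$. These proofs use the inverse of the cocycle to show that $u_n^B$ is almost invariant under the translation.

For identically singular cocycles and general $d$, the only proof I know is that of [DK1]. It has three parts:

1. A semi-conjugacy to a cocycle of maximal rank, combined with Łojasiewicz's inequality and the large deviation theorem of [DK2], gives a non-uniform estimate.
2. A quantitative ergodic theorem and a lemma that improves weak deviation bounds are extended to unbounded separately subharmonic functions.
3. An induction on scales, based on the higher-dimensional avalanche principle, makes the estimate uniform. This step uses $L_1>L_2$.

For $d=1$, Avila, Jitomirskaya and Sadel [AJS] proved continuity of all exponents using dominated splittings. That argument is qualitative, and it meets topological obstructions when $d>1$ [DK3]. Powell's later multi-frequency estimates [P1, P2] concern $2\times2$ cocycles with $\det A\not\equiv0$ and build on [DK2].

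### What is new

The main contribution is the proof, which uses none of the three parts above and no result about cocycles from the literature. Its analytic inputs are Fourier series of smooth functions, the three lines theorem and Harnack's inequality. Singular and invertible cocycles are treated alike.

The key step is Proposition 6. It is proved by examining the single time $n$ at which it would fail by the largest amount. At that time the lower bound on the iterates, which [DK1] must carry through an induction, holds automatically.

The result is also stronger than that of [DK1]. The gap hypothesis is removed, the exponents are explicit, and the constants depend on $A$ only through $\|A\|_r$ and $L_1(A)$.

Sections 2–4 contain the whole proof. Section 5 is a complement that recovers the continuity theorem of [DK1].

## 2. Three lemmas

The first two lemmas are classical in substance. We include their proofs for completeness.

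**Lemma 3 (density of orbits).** *There is $C_0=C_0(d,t)$ such that for all $y\in\mathbb R^d$ and all integers $\ell\ge1$,*
$$\min_{0\le j<\ell}\operatorname{dist}(y+j\omega,\mathbb Z^d)\le C_0\ell^{-\gamma}.$$

*Proof.* Call the minimum $\rho$. We may assume $0<\rho\le\sqrt d$. Fix a smooth $\phi$ with integral $1$ and compact support in the open unit ball of $\mathbb R^d$. The periodization of $\rho^{-d}\phi(\cdot/\rho)$ has Fourier coefficients $\hat\phi(\rho q)$ and vanishes at the $\ell$ points $y+j\omega$. Average its Fourier series over these points. Summing the geometric series, and using (1) and the rapid decay of $\hat\phi$, we get
$$1\le\sum_{q\ne0}|\hat\phi(\rho q)|\,\frac{|q|^{d+1}}{2t\ell}\le\frac{C(d)}{t\ell}\,\rho^{-2d-1}.\qquad\square$$

The next lemma is a form of Cartan's estimate; compare [L, Lecture 11].

**Lemma 4.** *Let $F:\Omega\to\operatorname{Mat}_m(\mathbb C)$ be holomorphic, with $\|F\|\le1$ on $\Omega$ and $\|F\|\le e^M$ on $\mathbb R^d$, where $-\infty<M\le0$. On $\mathbb R^d$ put $D=M-\log\|F\|\ge0$. Let $Q\subset\mathbb R^d$ be a closed ball of radius $0<\rho\le r/8$, and let $x_0\in Q$ and $a>0$ satisfy*
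$$D(x_0)+8\rho|M|/r\le a.$$
*Then the mean of $e^{D/(4a)}$ over $Q$ is at most $20d\cdot2^d$.*

*Proof.* First let $g$ be holomorphic in the unit disc, with $|g|\le1$ and $|g(0)|\ge e^{-a}$. We claim that
$$\int_0^{1/4}|g(s)|^{-1/(4a)}\,ds\le5.\tag{2}$$
Let $\zeta_1,\dots,\zeta_J$ be the zeros of $g$ in $|\zeta|<1/2$, with multiplicity, and write
$$g(\zeta)=g_0(\zeta)\prod_{j=1}^J\frac{\zeta-\zeta_j}{1-\bar\zeta_j\zeta}.$$
The maximum modulus principle gives $|g_0|\le1$. Since $e^{-a}\le2^{-J}|g_0(0)|$, we have $J\le2a$ and $-\log|g_0(0)|\le a$. Harnack's inequality in $|\zeta|<1/2$ gives $-\log|g_0|\le3a$ on $[0,1/4]$. This proves (2) if $J=0$. Otherwise $1/(4a)\le1/(2J)$, and the AM–GM inequality gives
$$|g(s)|^{-1/(4a)}\le e^{3/4}\prod_j\Big(\frac2{|s-\zeta_j|}\Big)^{1/(2J)}\le\frac{e^{3/4}}J\sum_j\Big(\frac2{|s-\zeta_j|}\Big)^{1/2}.$$
Each summand has integral at most $2$ over $[0,1/4]$, so (2) follows.

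Now choose unit vectors $v,w$ with $|w^*F(x_0)v|=\|F(x_0)\|$. For a unit vector $\theta\in\mathbb R^d$ put
$$f(\zeta)=e^{-M}\,w^*F(x_0+8\rho\zeta\theta)\,v.$$
Then $|f|\le1$ on $\mathbb R$, and $|f|\le e^{|M|}$ for $|\operatorname{Im}\zeta|<r/(8\rho)$. By the three lines theorem, $|f|\le e^{8\rho|M|/r}$ in the unit disc. So (2) applies to $g=e^{-8\rho|M|/r}f$. Also $e^{D(x_0+8\rho s\theta)}\le1/|g(s)|$ for $0\le s\le 1/4$.

In polar coordinates, the mean of $e^{D/(4a)}$ over the ball of radius $2\rho$ about $x_0$ is the average over $\theta$ of
$$4d\int_0^{1/4}(4s)^{d-1}\,e^{D(x_0+8\rho s\theta)/(4a)}\,ds\le20d.$$
That ball contains $Q$ and has $2^d$ times its volume. $\square$

The last lemma is all the linear algebra we need. Like the Cayley–Hamilton theorem, it comes from antisymmetrizing over $m+1$ indices in dimension $m$.

**Lemma 5 (exchange).** *For $X_0,\dots,X_m,Y_0,\dots,Y_m\in\operatorname{Mat}_m(\mathbb C)$ there is a permutation $\pi\ne\mathrm{id}$ of $\{0,\dots,m\}$ with*
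$$\prod_{i=0}^m\|X_iY_i\|\le(m+1)!\,\prod_{i=0}^m\|X_{\pi(i)}Y_i\|.$$

*Proof.* Choose unit vectors with $|w_i^*X_iY_iv_i|=\|X_iY_i\|$. The $m+1$ vectors $Y_iv_i\in\mathbb C^m$ are linearly dependent, so
$$\det\big(w_j^*X_jY_iv_i\big)_{0\le i,j\le m}=0.$$
In the expansion of this determinant, the modulus of the diagonal term is therefore at most the sum of the moduli of the other terms. Take the largest of those. $\square$

## 3. The growth of the sup norm

Put
$$M_n=M_n(B)=\max_{x\in\mathbb T^d}\log\|B_n(x)\|\in[-\infty,\infty).$$
This sequence is subadditive and $M_0=0$. Hence
$$\Lambda(B):=\lim_{n\to\infty}\frac{M_n}n=\inf_{n\ge1}\frac{M_n}n\ge L_1(B).$$
When $M_n$ is finite, put $D_n(x)=M_n-\log\|B_n(x)\|\ge0$.

**Proposition 6.** *There is $K=K(m,d,r,t)$ such that, if $\|B\|_r\le1/e$ and $0<\lambda<-\Lambda(B)$, then*
$$M_n\le-\lambda\,(n-Kn^{1-\gamma})\qquad\text{for all }n\ge0.$$

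The value $\Lambda(B)=-\infty$ is allowed. The normalization gives $M_n\le-n$.

*Proof.* **Step 1: approximate convexity.** We find constants $n_0,C_1$, depending only on $m,d,r,t$, with the following property. If $n\ge n_0$ and $M_n$ is finite, there are integers $p_0,\dots,p_m\ge0$ such that
$$\sum_ip_i=(m+1)n,\qquad\max_ip_i\ge\Big(1+\frac1{4m}\Big)n,\tag{3}$$
$$\sum_iM_{p_i}\ge(m+1)M_n-C_1|M_n|\,n^{-\gamma}.\tag{4}$$

Let $\ell=\lfloor n/(2m)\rfloor$ and $\rho=mC_0\ell^{-\gamma}$. Choose $n_0$ so that $n\ge n_0$ implies $\ell\ge n/(4m)$ and $\rho\le r/8$. Lemma 3 with $y=\ell\omega$ gives an integer $k\in[\ell,2\ell)$ and a vector $h\equiv k\omega\pmod{\mathbb Z^d}$ with $|h|\le\rho/m$. In particular,
$$\frac n{4m}\le k\le\frac nm .$$

Choose $x_0$ with $D_n(x_0)=0$, and let $Q$ be the closed ball of radius $\rho$ about $x_0$. Each ball $Q+ih$, $0\le i\le m$, contains $x_0$. Apply Lemma 4 to $F=B_n$ with $M=M_n$ and $a=8\rho|M_n|/r$. Since $s\le e^s$, the mean of $D_n$ over each of these balls is at most $Ca$. By periodicity, some $x\in Q$ therefore satisfies
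$$\sum_{i=0}^mD_n(x+ik\omega)\le C|M_n|\,n^{-\gamma}.\tag{5}$$

Apply Lemma 5 to
$$X_j=B_{jk}(x+n\omega),\qquad Y_i=B_{n-ik}(x+ik\omega).$$
Here $X_jY_i=B_{n+(j-i)k}(x+ik\omega)$. With $p_i=n+(\pi(i)-i)k\ge0$ we obtain
$$(m+1)M_n-\sum_iD_n(x+ik\omega)\le\log\big((m+1)!\big)+\sum_iM_{p_i}.$$
Together with (5) and $|M_n|n^{-\gamma}\ge1$, this gives (4). Since $\pi\ne\mathrm{id}$, some $i$ has $\pi(i)>i$, and (3) follows.

**Step 2: the maximum principle.** The function $\psi(s)=1+(1-\gamma)(s-1)-s^{1-\gamma}$ is nonnegative on $[0,\infty)$ and strictly increasing on $[1,\infty)$. Put $\kappa=\psi(1+\frac1{4m})>0$. Then (3) implies
$$(m+1)n^{1-\gamma}-\sum_ip_i^{1-\gamma}=n^{1-\gamma}\sum_i\psi(p_i/n)\ge\kappa\,n^{1-\gamma}.\tag{6}$$

Fix $K>\max(n_0,C_1/\kappa)$ and put
$$G(n)=M_n+\lambda(n-Kn^{1-\gamma}).$$
We have $G(0)=0$, and $G(n)\to-\infty$ because $\Lambda(B)+\lambda<0$. If the proposition fails, then $G$ attains a positive maximum at some $n\ge1$. For this $n$,
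$$0\le|M_n|<\lambda(n-Kn^{1-\gamma}).$$
Hence $|M_n|<\lambda n$ and $n\ge n^\gamma>K>n_0$, so Step 1 applies at $n$. By (3), (4) and (6),
$$\sum_{i=0}^mG(p_i)-(m+1)G(n)\ge(\kappa K-C_1)\,\lambda\,n^{1-\gamma}>0.$$
Some $G(p_i)$ then exceeds the maximum $G(n)$, a contradiction. $\square$

Proposition 6 is a quasi-periodic counterpart of the uniform rates in Gelfand's formula that Kozyakin [K] derived from Bochi's inequalities [Bo]. Those results are not used here.

## 4. Proofs of the theorems

Both parts of Theorem 2 are unchanged when the cocycles are multiplied by a common positive scalar.

### Proof of Theorem 2(a)

Suppose that $\|B\|_r=1/e$ and that $\lambda:=-\Lambda(B)$ is finite. The definition of $\Lambda$, and a passage to the limit in Proposition 6, give
$$-\lambda j\le M_j\le-\lambda j+K\lambda j^{1-\gamma}\qquad(j\ge0).\tag{7}$$

Fix a constant $n_2$ with $C_0n_2^{-\gamma}\le r/8$, and let $n\ge n_2$. Choose $x_0$ with $\log\|B_{2n}(x_0)\|=M_{2n}$. For $0\le j<n$,
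$$B_{2n}(x_0)=B_{n-j}(x_0+(n+j)\omega)\,B_n(x_0+j\omega)\,B_j(x_0).$$
Taking norms and using (7), we find
$$D_n(x_0+j\omega)\le M_{n-j}+M_n+M_j-M_{2n}\le3K\lambda n^{1-\gamma}.$$

By Lemma 3, every closed ball of radius $\rho=C_0n^{-\gamma}$ contains one of these points $x_0+j\omega$, modulo $\mathbb Z^d$. Since $|M_n|\le\lambda n$, Lemma 4 applies to $B_n$ on every such ball, with
$$a=(3K+8C_0/r)\,\lambda n^{1-\gamma}.$$
Averaging over the centre of the ball gives $\int_{\mathbb T^d}e^{D_n/(4a)}\le20d\cdot2^d$. By (7), $n|u_n^B-\Lambda(B)|\le D_n+a$. Therefore
$$\int_{\mathbb T^d}\exp\Big(\frac{n^\gamma|u_n^B-\Lambda(B)|}{C\lambda}\Big)\le C.\tag{8}$$

For $1\le n<n_2$ we have $\|B_{n_2}(x)\|\le\|B_n(x)\|\le1$, and so
$$|u_n^B-\Lambda(B)|\le n_2|u_{n_2}^B-\Lambda(B)|+(n_2+1)\lambda .$$
Thus (8) holds for all $n\ge1$ after enlarging $C$.

By (8), $u_n^B\to\Lambda(B)$ in $L^1$, so
$$L_1(B)=\Lambda(B).\tag{9}$$
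This known identity (compare [F]) is trivial when $\Lambda(B)=-\infty$, so by scaling it holds for every cocycle. In our normalization it says that $-\Lambda(B)=S(B)$. Hence (8) is the assertion. $\square$

### Proof of Theorem 2(b)

Fix an integer $N=N(m,d,r,t)$ with $N^\gamma\ge2K$. Proposition 6 and (9) give
$$L_1(B)\ge\frac{2M_N(B)}N\qquad\text{whenever }\|B\|_r\le1/e.\tag{10}$$

Normalize $\|A\|_r=1/(2e)$, so that $L_1(A)=-S(A)-\log2$. Suppose that $\|B-A\|_r\le e^{-3NS(A)}\|A\|_r$. Then $\|B\|_r\le1/e$, and telescoping gives
$$\|B_N-A_N\|_r\le N\|B-A\|_r\le\tfrac12e^{NL_1(A)}.$$
Since $M_N(A)\ge NL_1(A)$, it follows that $M_N(B)\ge NL_1(A)-\log2$. By (10),
$$S(B)\le-L_1(B)\le2S(A)+4\log2\le5S(A).\qquad\square$$

### Proof of Theorem 1

Let $C$ be the constant of Theorem 2, and put $\delta=e^{-CS(A)}\|A\|_r$ and $\sigma=5S(A)$. If $\|B-A\|_r\le\delta$, then $S(B)\le\sigma$ by part (b). Part (a) and the inequality $s\le e^s$ give
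$$|L^{(n)}(B)-L_1(B)|\le C^2\sigma n^{-\gamma}.$$
For large $n$ this is at most $n^{-\alpha}/2$. Part (a) and Markov's inequality then give
$$\big|\{|u_n^B-L^{(n)}(B)|>n^{-\alpha}\}\big|\le C\exp\Big(-\frac{n^{\gamma-\alpha}}{2C\sigma}\Big)<e^{-n^\beta}$$
for all $n\ge n_1(C,\sigma,\alpha,\beta)$, because $\gamma-\alpha>\beta$.

Finally, part (a) and $s^2\le2e^s$ bound $\|u_n^B-L_1(B)\|_{L^2}$ uniformly in $n\ge1$ and $B$. The number $L_1(B)=1+\log\|B\|_r-S(B)$ is also bounded for these $B$. $\square$

**Remark.** If $L_1(A)=-\infty$, then (9) and Proposition 6 with $\lambda\to\infty$ give $A_n\equiv0$ whenever $n^\gamma>K$. This recovers the nilpotency criterion of [DK1] and [SX]. It also shows that the hypothesis of Theorem 1 is the weakest one under which the statement makes sense.

## 5. Complement: continuity of the exponents

Duarte and Klein derive the following result [DK1, Theorem 1.2] from their large deviation estimate, using the abstract continuity theorem of [DK2]. It too has a short direct proof.

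**Corollary 7.** *Each $L_k$ is a continuous function of the cocycle, with values in $[-\infty,\infty)$. If $k<m$ and $L_k(A)>L_{k+1}(A)$, then there are $C,c>0$ such that $\Sigma_k=L_1+\dots+L_k$ satisfies*
$$|\Sigma_k(B)-\Sigma_k(B')|\le C\exp\Big(-c\Big(\log\frac1{\|B-B'\|_r}\Big)^{\gamma}\Big)$$
*for all distinct $B,B'$ near $A$.*

*Proof.* Scale so that $\|A\|_r<1/e$. In this proof the constants $C,c>0$ may depend on $A$.

**Continuity.** For $B$ near $A$ and $n^\gamma>K$, Proposition 6 and (9) give
$$\frac{M_n(B)}{n-Kn^{1-\gamma}}\le L_1(B)\le\frac{M_n(B)}n .$$
Both bounds are continuous in $B$, and at $B=A$ both tend to $L_1(A)$ as $n\to\infty$. So $L_1$ is continuous, and hence so is $\Sigma_k(B)=L_1(\wedge^kB)$. Put $\Sigma_0=0$. If $\Sigma_k(A)$ is finite, then $L_k=\Sigma_k-\Sigma_{k-1}$ is continuous at $A$. Otherwise $L_k(B)\le\Sigma_k(B)/k\to-\infty=L_k(A)$ as $B\to A$.

**Modulus of continuity.** The map $B\mapsto\wedge^kB$ is locally Lipschitz, and the top exponent of $\wedge^kA$ is simple. So we may assume $k=1$.

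By (9) applied to $\wedge^2A$, there are $\varepsilon>0$ and $p\ge1$ with $M_p(\wedge^2A)/p<2L_1(A)-3\varepsilon$. This inequality persists for $B$ near $A$. Submultiplicativity then gives
$$\|\wedge^2B_n(x)\|\le Ce^{n(2L_1(B)-3\varepsilon)}\qquad\text{for all }n,x.\tag{11}$$
By Theorem 2, uniformly for $B$ near $A$, the function $\log\|B_n\|$ has $L^2$ norm at most $Cn$, and
$$\|B_n(x)\|\ge e^{n(L_1(B)-\varepsilon)}\quad\text{outside a set of measure at most }Ce^{-cn^\gamma}.\tag{12}$$

For matrices $X,Y,Z$ and unit vectors $v,v',w,w'$, the Binet–Cauchy identity reads
$$(w^*XYZv)(w'^*Yv')-(w^*XYv')(w'^*YZv)=(X^*w\wedge w')^*(\wedge^2Y)(Zv\wedge v').$$
Choosing the four vectors to maximize the modulus of either product on the left, we get
$$\big|\,\|XYZ\|\,\|Y\|-\|XY\|\,\|YZ\|\,\big|\le\|X\|\,\|Z\|\,\|\wedge^2Y\|.\tag{13}$$
This plays the role that the avalanche principle has in [GS].

Take $Z=B(x)$, $Y=B_n(x+\omega)$ and $X=B(x+(n+1)\omega)$. By (11)–(13), the logarithms of the two products on the left of (13) differ by at most $Ce^{-\varepsilon n}$, outside a set of measure at most $Ce^{-cn^\gamma}$. Integrate, using Cauchy–Schwarz on that set. With $I_n(B)=nL^{(n)}(B)$, this gives
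$$|I_{n+2}(B)-2I_{n+1}(B)+I_n(B)|\le Ce^{-cn^\gamma}.$$
The increments $I_{n+1}(B)-I_n(B)$ therefore converge, and their limit must be $\lim I_n(B)/n=L_1(B)$. Summing the tail yields
$$|I_{n+1}(B)-I_n(B)-L_1(B)|\le Ce^{-cn^\gamma}.\tag{14}$$

Let $\eta=\|B-B'\|_r$. Telescoping gives $\|B_n-B'_n\|_r\le n\eta$. Using (12) and Cauchy–Schwarz again, we obtain, for some constant $C_2$,
$$|I_n(B)-I_n(B')|\le e^{C_2n}\eta+Ce^{-cn^\gamma}.$$
Combine this estimate at $n$ and $n+1$ with (14), and take $n=\lfloor\log(1/\eta)/(2C_2)\rfloor$. $\square$
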